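\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\m}[1]{\mathsf{#1}}
\newcommand{\PT}{\mathrm{PT}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}

\title{Polynomial Interpretations over All Subrings of the Reals:\\
A Classification by Single Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Whether a rewrite system has a termination proof by polynomial interpretations depends on the numbers that are allowed. Neurauter and Middeldorp showed that the reals do not subsume the natural numbers, and determined all inclusions between the natural, rational and real variants. We classify the possible dependence on the domain for all subrings of the reals at once. Over the natural numbers, polynomial termination of a finite system is a $\Sigma^0_2$ statement. Over the dense subrings, it is a recursively enumerable disjunction of existential sentences. We prove that there is no other restriction: any two such conditions are realized simultaneously by one terminating rule over a fixed signature. It follows that polynomial termination over the natural numbers is $\Sigma^0_2$-complete, that dense subrings are ordered in power exactly as their existential theories are, and that every separation has a one-rule witness. The classification is the same for incremental proofs.
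\end{abstract}

\section{Introduction}

A polynomial interpretation proves termination of a term rewrite system (TRS) by assigning monotone polynomials to the function symbols so that every rule decreases. Lankford~\cite{L79} introduced the method over the natural numbers, and Dershowitz~\cite{D79} proposed a version over the reals. In the form due to Lucas~\cite{L05}, one works with non-negative rational or real numbers and asks for a decrease by a fixed amount $\delta>0$. This definition makes sense over every subring of $\RR$, and one would like to know how the choice of ring affects the outcome.

Lucas~\cite{L06} found systems that can be handled over $\QQ$ but not over $\NN$, and over $\RR$ but not over $\QQ$. Neurauter and Middeldorp~\cite{NM14} proved that $\RR$ subsumes $\QQ$. Their main theorem is that neither subsumes $\NN$: a TRS $\cR_1$ with 12 rules is polynomially terminating over $\NN$ but not over $\RR$. A TRS $\cR_2$ with 26 rules is polynomially terminating over $\NN$ and $\RR$ but not over $\QQ$. Hence the six combinations in Table~\ref{tab:regions} all occur. For incremental proofs they obtain the same picture with other systems. Later, Mitterwallner and Middeldorp~\cite{MM22} showed that polynomial termination over $\NN$ is undecidable. Mitterwallner, Middeldorp and Thiemann~\cite{MMT24} proved undecidability for single rules, over each of $\NN$, $\QQ$ and $\RR$. Both papers reduce from Hilbert's tenth problem.

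In this article we determine exactly how polynomial termination can depend on the domain. Take any $\Sigma^0_2$ sentence $\varphi$ of arithmetic and any recursively enumerable (r.e.) set $W$ of existential sentences about ordered rings. We construct one terminating rule that is polynomially terminating
\begin{itemize}
\item over $\NN$ if and only if $\varphi$ is true, and
\item over a subring $D\ne\ZZ$ of $\RR$ if and only if some sentence of $W$ holds in $D$.
\end{itemize}
Conversely, every finite TRS behaves in this way for some $\varphi$ and $W$ (Theorem~\ref{thm:main}). The main theorem of~\cite{NM14} is the case in which $\varphi$ is true and $W$ is empty.

\begin{table}[tb]
\centering
\begin{tabular}{ccc|c|c|c}
$\NN$ & $\QQ$ & $\RR$ & TRS in \cite{NM14} & specification of a single rule & complexity\\ \hline
yes & yes & yes & & $1\ge0$ & $\Sigma^0_2$-complete\\
yes & no & yes & $\cR_2$ & $(c^2-2)(x-1)(x-2)\ge0$ & $\Sigma^0_2$-complete\\
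yes & no & no & $\cR_1$ & $(x-1)(x-2)\ge0$ & $\Sigma^0_2$-complete\\
no & yes & yes & $\cR_3$ & $2c=1$ & $\Pi^0_2$-complete\\
no & no & yes & $\cR_4$ & $c^2=2$ & $\Pi^0_2$-complete\\
no & no & no & & $-1\ge0$ & $\Pi^0_2$-complete
\end{tabular}
\caption{The six regions. See Example~\ref{exa:six} and Corollary~\ref{cor:complexity} for the last two columns.}
\label{tab:regions}
\end{table}

The classification has several consequences. Polynomial termination over $\NN$ is $\Sigma^0_2$-complete, even for single rules whose status over $\QQ$ and $\RR$ is known. So it remains undecidable with an oracle for Hilbert's tenth problem, and no computable transformation of rewrite systems reduces it to polynomial termination over $\RR$. One dense ring subsumes another precisely when it satisfies all existential sentences true in the other. For dense rings of algebraic numbers this is plain inclusion, so there are continuum many different notions of polynomial termination. Finally, since our witnesses have one rule, they serve for direct and incremental proofs alike.

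The article is structured as follows. Section~\ref{sec:prelim} fixes the definitions. In Section~\ref{sec:rule} we turn a system of inequalities in unknown polynomials into one rewrite rule, uniformly in the domain. Section~\ref{sec:main} determines what such inequalities can express and proves the classification. Section~\ref{sec:compare} compares the domains, and Section~\ref{sec:inc} treats incremental proofs. In Section~\ref{sec:concl} we show that binary function symbols cannot be avoided.

\section{Preliminaries}\label{sec:prelim}

A \emph{domain} is a subring $D$ of $\RR$ containing $1$. We put $D_m=\{x\in D\mid x\ge m\}$. A domain other than $\ZZ$ has an element strictly between $0$ and $1$. The integer multiples of the powers of this element are dense in $\RR$, so we call such a domain \emph{dense}.

An \emph{existential sentence} has the form $\exists z_1\cdots\exists z_k\,\theta$, where $\theta$ is a Boolean combination of equations and inequalities between polynomials in $\ZZ[z_1,\dots,z_k]$. It is evaluated in a domain with the order inherited from $\RR$. A $\Sigma^0_2$ sentence has the form $\exists a\in\NN\ \forall b\in\NN\ T(a,b)$ with $T$ decidable. Completeness refers to computable many-one reductions, and r.e.\ sets are given by programs that enumerate them.

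We use two classical theorems. By the Davis--Putnam--Robinson--Matiyasevich (DPRM) theorem~\cite{M93}, for every r.e.\ set $K\subseteq\NN^k$ there is an integer polynomial $P$ such that $\vec a\in K$ if and only if $P(\vec a,\vec b)=0$ for some $\vec b\in\NN^l$. By Tarski's theorem~\cite{BPR06}, from a first-order formula of ordered rings one can compute a quantifier-free formula that is equivalent to it over $\RR$.

\subsection*{Polynomial Interpretations}

For term rewriting and the lexicographic path order we refer to~\cite{BN98}. All TRSs and signatures are finite.

\begin{defi}\label{def:pi}
A \emph{polynomial interpretation over $D$} consists of a positive $\delta\in D$, with $\delta=1$ if $D=\ZZ$, and a polynomial $f_D\in D[x_1,\dots,x_n]$ for each $n$-ary symbol $f$. Each $f_D$ must map $D_0^n$ into $D_0$ and be \emph{monotone} in every argument:
\[
f_D(x_1,\dots,x_i+\delta+z,\dots,x_n)\ \ge\ f_D(x_1,\dots,x_n)+\delta
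\qquad\text{for all } x_1,\dots,x_n,z\in D_0 .
\]
We write $[t]$ for the polynomial obtained by evaluating a term $t$. The interpretation is \emph{compatible} with a rule $\ell\to r$ if $[\ell]\ge[r]+\delta$ for all values of the variables in $D_0$. A TRS is \emph{polynomially terminating over $D$} if some interpretation over $D$ is compatible with all its rules. The class of these TRSs is denoted by $\PT(D)$.
\end{defi}

For $\ZZ$, $\QQ$ and $\RR$ these are the three notions of~\cite{NM14}. In the case $D=\ZZ$ we follow custom and say ``over $\NN$''. The definition in~\cite{L06} is different, as it permits other carriers than $D_0$.

Over a dense domain, a monotone polynomial need not be an increasing function. The next lemma collects the properties that we use instead.

\begin{lem}\label{lem:basic}
The following hold for every polynomial interpretation over $D$.
\begin{enumerate}
\item The polynomial $[t]$ is monotone in every variable that occurs in $t$. If $t$ is not ground, then $[t]$ takes infinitely many values on the natural numbers.
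\item If fixing all arguments of $f_D$ but one in $D_0$ leaves a polynomial $by+c$, then $b\ge1$.
\item If $f$ is binary, then the total degree of $f_D$ equals the degree of $f_D(y,y)$.
\end{enumerate}
\end{lem}

\begin{proof}
The first item follows by induction on $t$, changing one argument at a time. In the second, monotonicity gives $b\delta\ge\delta$. For the third, let $n=\deg f_D(y,y)$. For $b,c,y\in\NN$ we have
\[
0\le f_D(by,cy)\le f_D\bigl((b+c)y+\delta,\,(b+c)y+\delta\bigr),
\]
so $f_D(by,cy)$ has degree at most $n$ in $y$. Hence the homogeneous parts of $f_D$ of degree above $n$ vanish on $\NN^2$, and so they are zero.
\end{proof}

\section{Polynomial Termination vs.\ Polynomial Inequalities}\label{sec:rule}

In this section we show that one rewrite rule can express any finite system of inequalities of the following kind.

\begin{defi}\label{def:spec}
Consider \emph{unknowns} of arity $0$, $1$ or $2$. An \emph{argument} is $1$, $2$, a variable, or a product of two variables. \emph{Expressions} are built by subtraction and multiplication from $1$, variables, and applications $g(p_1,\dots,p_n)$ of an $n$-ary unknown to arguments. A \emph{specification} $\cS$ is a finite set of inequalities $e\ge0$ with $e$ an expression. A \emph{solution over $D$} assigns a polynomial in $D[x_1,\dots,x_n]$ to each $n$-ary unknown so that all inequalities hold for all values of the variables in $D_1$.
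\end{defi}

The polynomials in a solution need not be monotone or non-negative. Sums and integer constants are available as abbreviations. An equation $e=e'$ stands for two inequalities. As $D_1$ is infinite, it holds if and only if it is an identity of polynomials.

\subsection{Motivation}

Several rules $\ell_i\to r_i$ with disjoint variables can be merged by placing their sides in a common context. If the context is interpreted linearly, the merged rule forces each difference $[\ell_i]-[r_i]$ to be bounded from below. It does not force the difference to be non-negative, because a surplus in one position can pay for a deficit in another. So at first only degrees and leading coefficients are under control.

This control suffices to make a symbol $\m m$ behave like a multiplication. Exact inequalities can then be recovered: for a fresh variable $y$, the polynomial $(y+1)([s]-[t])$ is bounded from below only if $[s]\ge[t]$ everywhere.

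Comparing $\m q(\m h(y))$ with $\m h(\m h(\m q(y)))$ to make $\m h$ linear is a device of~\cite{NM14}. Merging constraints into one rule and controlling the context by degrees follows~\cite{MMT24}. Our aim here is to obtain exact inequalities between unknown polynomials, over all domains and with the same rule.

\subsection{The Rule}

Let $\cS$ be a specification. The signature has binary symbols $\m f,\m a,\m m$, unary symbols $\m h,\m q$, constants $\m0,\m1$, and two $n$-ary symbols $g^+,g^-$ for each $n$-ary unknown $g$. We associate a term $\hat p$ with each argument $p$:
\[
\hat1=\m0,\qquad \hat2=\m1,\qquad \hat x=x,\qquad \widehat{xy}=\m m(x,y).
\]
With each expression $e$ we associate two terms $e^+$ and $e^-$, which contain the same variables:
\begin{align*}
1^+&=\m1, & 1^-&=\m0,\\
x^+&=\m a(\m a(x,x),\m1), & x^-&=x,\\
g(p_1,\dots,p_n)^+&=g^+(\hat p_1,\dots,\hat p_n), & g(p_1,\dots,p_n)^-&=g^-(\hat p_1,\dots,\hat p_n),\\
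(e_1-e_2)^+&=\m a(e_1^+,e_2^-), & (e_1-e_2)^-&=\m a(e_1^-,e_2^+),\\
(e_1e_2)^+&=\m a(\m m(e_1^+,e_2^+),\m m(e_1^-,e_2^-)), & (e_1e_2)^-&=\m a(\m m(e_1^+,e_2^-),\m m(e_1^-,e_2^+)).
\end{align*}
Call an assignment of polynomials over $D$ to the function symbols \emph{standard} if
\[
\m0_D=0,\qquad \m1_D=1,\qquad \m a_D(x,y)=x+y,\qquad \m m_D(x,y)=xy+x+y .
\]
We write $\vec x+1$ for $(x_1+1,\dots,x_n+1)$.

\begin{lem}\label{lem:trans}
Suppose that a standard assignment and an assignment to the unknowns are related by $g(\vec x+1)=g^+_D(\vec x)-g^-_D(\vec x)$ for all $g$. Then $[e^+](\vec x)-[e^-](\vec x)=e(\vec x+1)$ for every expression $e$.
\end{lem}

\begin{proof}
We have $[\hat p](\vec x)+1=p(\vec x+1)$ for every argument $p$. This settles the case of an unknown. The cases of $1$, a variable and a difference are immediate. For a product, the linear parts of $\m m_D$ cancel:
\[
\m m_D(u,u')+\m m_D(v,v')-\m m_D(u,v')-\m m_D(v,u')=(u-v)(u'-v').\qedhere
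\]
\end{proof}

Table~\ref{tab:pairs} lists ten fixed pairs of terms and one further pair for each inequality $e\ge0$ of $\cS$, in which $y$ is a variable not occurring in $e$. It uses the abbreviations
\[
\m d(t)=\m a(t,t),\qquad \m s(t)=\m m(t,t),\qquad \m o=\m a(\m0,\m m(\m0,\m0)).
\]
Let $(\ell_1,r_1),\dots,(\ell_k,r_k)$ be these pairs, renamed so that different pairs share no variable. The terms $\ell_i$ and $r_i$ have the same non-empty set of variables. We define the rule $\rho_\cS$ as
\[
C[\ell_1,\dots,\ell_k]\to C[r_1,\dots,r_k],\qquad\text{where}\quad
C[t_1,\dots,t_k]=\m f\bigl(t_1,\m a(t_2,\m a(t_3,\dots\m a(t_{k-1},t_k)\cdots))\bigr).
\]

\begin{table}[tb]
\centering
\begin{tabular}{c|l|l|c}
$i$ & $\ell_i$ & $r_i$ & $[\ell_i]-[r_i]$ in Lemma~\ref{lem:complete}\\ \hline
1 & $\m h(y)$ & $\m f(y,y)$ & $3$\\
2 & $\m q(\m h(y))$ & $\m h(\m h(\m q(y)))$ & $12y$\\
3 & $\m h(y)$ & $\m a(y,y)$ & $3$\\
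4 & $y$ & $\m a(y,\m0)$ & $0$\\
5 & $y$ & $\m a(\m0,y)$ & $0$\\
6 & $\m d(\m d(\m s(y)))$ & $\m s(\m d(y))$ & $4y$\\
7 & $y$ & $\m m(y,\m o)$ & $0$\\
8 & $y$ & $\m m(\m o,y)$ & $0$\\
9 & $\m m(\m1,y)$ & $\m a(y,y)$ & $1$\\
10 & $\m a(y,y)$ & $\m m(\m1,y)$ & $-1$\\ \hline
$e\ge0$ & $\m m(e^+,y)$ & $\m m(e^-,y)$ & $(y+1)\,e(\vec x+1)$
\end{tabular}
\caption{The pairs that make up $\rho_\cS$.}
\label{tab:pairs}
\end{table}

\begin{lem}\label{lem:lpo}
The rule $\rho_\cS$ is terminating.
\end{lem}

\begin{proof}
Let $\succ$ be the left-to-right lexicographic path order for a precedence with $\m q>\m h>\m f$ and all other symbols below $\m f$. Then $\ell_1\succ r_1$ and $\ell_2\succ r_2$. Both sides of the rule have root $\m f$, and the first argument decreases. The second argument of the right-hand side is built from $r_2$ and variables of the left-hand side by symbols below $\m f$. So it is smaller than the left-hand side, and $\succ$ orients the rule.
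\end{proof}

\begin{lem}\label{lem:complete}
If $\cS$ has a solution over $D$, then $\rho_\cS$ is polynomially terminating over $D$. If all unknowns are nullary, an interpretation of degree two suffices.
\end{lem}

\begin{proof}
For each unknown write $g(\vec x+1)=g^+_D(\vec x)-g^-_D(\vec x)$, where $g^+_D$ and $g^-_D$ have coefficients in $D_0$. By adding $x_1+\dots+x_n$ to both, we make the coefficient of each $x_i$ at least $1$. Extend this to a standard assignment with
\[
\m f_D(x,y)=x+y,\qquad \m h_D(y)=2y+3,\qquad \m q_D(y)=y^2 .
\]
All these polynomials are non-negative on $D_0$ and monotone for $\delta=1$. The context $C$ is interpreted as the sum of its arguments. The differences $[\ell_i]-[r_i]$ are those in Table~\ref{tab:pairs}, the last line by Lemma~\ref{lem:trans}. On $D_0$ their sum is at least $6$.
\end{proof}

\begin{lem}\label{lem:sound}
If $\rho_\cS$ is polynomially terminating over $D$, then $\cS$ has a solution over $D$.
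\end{lem}

\begin{proof}
Fix a compatible interpretation and let $\Psi=[C[x_1,\dots,x_k]]$.

\emph{Step 1: the context is linear.}
We first show that $\deg[\ell_i]\ge\deg[r_i]$ for $i\in\{1,2,3\}$. By Lemma~\ref{lem:basic}(1), $\Psi$ has some degree $n\ge1$ in $x_i$. The coefficient of $x_i^n$ is a non-zero polynomial $\gamma$ in the other $x_j$. The polynomials $[r_j]$ with $j\ne i$ have disjoint variables, and each takes infinitely many values on $\NN$. A non-zero polynomial cannot vanish on a product of infinite sets. So we can fix the variables of these pairs in $\NN$ such that $\gamma$ does not vanish at the values of the $[r_j]$.

Both sides of the rule now evaluate to polynomials in the variable of pair $i$. The right one has degree exactly $n\deg[r_i]$, and the left one has degree at most $n\deg[\ell_i]$. On $\NN$, the right one is non-negative and bounded by the left one. This proves the claim.

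Pair 2 gives $\deg\m q_D\cdot\deg\m h_D\ge(\deg\m h_D)^2\cdot\deg\m q_D$. Both degrees are positive, so $\deg\m h_D=1$. By pairs 1 and 3 and Lemma~\ref{lem:basic}(3), $\m f_D$ and $\m a_D$ are linear. By Lemma~\ref{lem:basic}(2), it follows that $\Psi=\psi_0+\sum_i\psi_ix_i$ with $\psi_1,\dots,\psi_k\ge1$. Compatibility therefore reads
\[
\sum_{i=1}^k\psi_i\,([\ell_i]-[r_i])\ge\delta .
\]
Setting the variables of all pairs but one to zero, we obtain:
\begin{equation}\label{eq:bounded}
[\ell_i]-[r_i]\text{ is bounded from below on $D_0$, for every $i$.}
\end{equation}

\emph{Step 2: addition and multiplication.}
We apply \eqref{eq:bounded} to pairs 4 to 10. By pairs 4 and 5, the two slopes of $\m a_D$ are at most $1$. Hence $\m a_D(x,y)=x+y+a_0$ with $a_0\ge0$.

Let $\sigma(y)=\m m_D(y,y)$ have degree $n\ge1$ and leading coefficient $b>0$. The difference in pair 6 is $4\sigma(y)+3a_0-\sigma(2y+a_0)$. It has degree at most $n$, and its coefficient at $y^n$ is $(4-2^n)b$. So $n\le2$, and $\m m_D$ has total degree at most two by Lemma~\ref{lem:basic}(3).

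Put $\omega=[\m o]\ge0$. By pairs 7 and 8, the non-negative polynomials $\m m_D(y,\omega)$ and $\m m_D(\omega,y)$ are at most $y$ plus a constant. So $\m m_D$ contains no square of a variable:
\[
\m m_D(x,y)=\lambda xy+m_1x+m_2y+m_0,\qquad \lambda\omega+m_1\le1,\qquad \lambda\omega+m_2\le1 .
\]
We have $\lambda\ge0$ because $\sigma$ is non-negative on $\NN$. Lemma~\ref{lem:basic}(2), with the other argument set to $0$, gives $m_1,m_2\ge1$. Thus $m_1=m_2=1$ and $\lambda\omega=0$.

Put $u=\m1_D$. Pairs 9 and 10 show that the slope $\lambda u+1$ of $\m m_D(u,y)$ is $2$. Hence $\lambda u=1$, so $\lambda>0$ and $\omega=0$. Now $\omega=\m0_D+\m m_D(\m0_D,\m0_D)+a_0$ is a sum of non-negative numbers, which gives $\m0_D=m_0=a_0=0$. In summary,
\[
\m0_D=0,\qquad \m1_D=u,\qquad \m a_D(x,y)=x+y,\qquad \m m_D(x,y)=\lambda xy+x+y,\qquad \lambda u=1 .
\]

\emph{Step 3: exact inequalities.}
For an inequality $e\ge0$ of $\cS$, the difference in the corresponding pair is $(\lambda y+1)([e^+]-[e^-])$. The variable $y$ is fresh and $\lambda>0$. So \eqref{eq:bounded} implies $[e^+]\ge[e^-]$ at every point of $D_0$.

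\emph{Step 4: change of scale.}
Replace each polynomial $p(\vec x)$ of the interpretation by $\lambda\,p(u\vec x)$. The coefficients stay in $D$, and since $\lambda u=1$ the new assignment is standard. By induction on terms, $[t](\vec x)$ turns into $\lambda\,[t](u\vec x)$. So the inequalities $[e^+]\ge[e^-]$ on $D_0$ persist. Define the unknowns by $g(\vec x+1)=g^+_D(\vec x)-g^-_D(\vec x)$ in the new assignment. By Lemma~\ref{lem:trans}, this is a solution of $\cS$.
\end{proof}

The last three lemmata together give the result of this section.

\begin{thm}\label{thm:rule}
From a specification $\cS$ one can compute a terminating rule $\rho_\cS$ such that, for every domain $D$, the rule is polynomially terminating over $D$ if and only if $\cS$ has a solution over $D$. Its signature depends only on the unknowns of $\cS$ and has arities at most two. \qed
\end{thm}

\begin{exa}\label{exa:six}
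The polynomial $(x-1)(x-2)$ is non-negative on $\ZZ_1$ and takes both signs on $D_1$ for every dense $D$. So the specifications in Table~\ref{tab:regions}, where $c$ is a nullary unknown, give a single rule in each of the six regions. The second one is a form of the inequality behind $\cR_2$ in \cite[Section~5]{NM14}. It is solved by $c=2$ over $\ZZ$, and over a dense domain it forces $c^2=2$.
\end{exa}

\section{Polynomial Termination over Arbitrary Domains}\label{sec:main}

We start with the restrictions that every TRS obeys. The argument for dense domains combines continuity and quantifier elimination, as in \cite[Section~3]{NM14}.

\begin{lem}\label{lem:upper}
From a TRS $\cR$ one can compute a $\Sigma^0_2$ sentence $\varphi$ and an r.e.\ set $W$ of existential sentences with the following properties. We have $\cR\in\PT(\ZZ)$ if and only if $\varphi$ is true. For dense $D$, we have $\cR\in\PT(D)$ if and only if some sentence of $W$ holds in $D$.
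\end{lem}

\begin{proof}
Fix a bound $d$ on the degrees, and let $\vec c$ list $\delta$ and all coefficients of an interpretation. Besides the condition on $\delta$, the requirements of Definition~\ref{def:pi} are finitely many statements
\[
p(\vec c,\vec x)\ge0\quad\text{for all $\vec x$ in $D_0$},
\]
with integer polynomials $p$ computable from $\cR$ and $d$. For $D=\ZZ$, the existence of suitable $d$ and $\vec c$ is a $\Sigma^0_2$ sentence. For dense $D$, the set $D_0$ is dense in $\RR_0$, so by continuity we may let $\vec x$ range over $\RR_0$. Tarski's theorem turns the requirements into a quantifier-free formula $\theta_d(\vec c)$ that does not depend on $D$. Take $W=\{\exists\vec c\ \theta_d(\vec c)\mid d\in\NN\}$.
\end{proof}

\subsection{Motivation}

It remains to write a specification for given $\varphi$ and $W$. The sentence $\varphi$ is easy to handle, because over $\ZZ$ the variables of a specification range over integers. The set $W$ is harder. A specification has finitely many unknowns, whereas the sentences in $W$ may have unboundedly many quantifiers. Moreover, the same specification has to work for all dense domains, including those that are uncountable.

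We store all witnesses of a sentence as the coefficients of one unknown polynomial. To reach them we use the \emph{Hadamard product}
\[
\Bigl(\sum_i p_ix^i\Bigr)\odot\Bigl(\sum_i q_ix^i\Bigr)=\sum_i p_iq_ix^i .
\]
It is classical that this product is a diagonal of $P(x)Q(y)$; see for example~\cite{F67}. In our setting one polynomial identity defines it. Related coding results, which show that r.e.\ sets are Diophantine over certain univariate polynomial rings, are due to Denef~\cite{D78} and Demeyer~\cite{D10}. Substitution of variables makes our task more elementary, and we do not use their theorems.

\subsection{Main Theorem}

\begin{lem}\label{lem:hadamard}
Let $P,Q,R\in D[x]$.
\begin{enumerate}
\item $R=P\odot Q$ if and only if there are $U,V\in D[x,y]$ with
\[
P(x)Q(y)=R(xy)+x\,U(xy,x)+y\,V(xy,y).
\]
\item $R=P\circ Q$ if and only if there is $U\in D[x,y]$ with $P(y)-R(x)=(y-Q(x))\,U(x,y)$.
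\end{enumerate}
\end{lem}

\begin{proof}
As $U$ varies, $x\,U(xy,x)$ ranges over exactly the $D$-linear combinations of the monomials $x^iy^j$ with $i>j$. Likewise $y\,V(xy,y)$ accounts for those with $i<j$. So the first identity is solvable if and only if $R(xy)$ is the part of $P(x)Q(y)$ with $i=j$. The second item is division by $y-Q(x)$, which is monic in $y$.
\end{proof}

Both identities have the form allowed by Definition~\ref{def:spec}. We may therefore use $\odot$ and $\circ$ on unary unknowns in specifications, naming intermediate results by fresh unknowns.

Call a polynomial $B$ a \emph{bit polynomial} if all its coefficients are $0$ or $1$. This is equivalent to $B\odot B=B$. The map $B\mapsto B(2)$ is a bijection from the bit polynomials to $\NN$. So a specification can speak about natural numbers and their binary digits, whatever the domain.

Next we put existential sentences into a familiar normal form. An \emph{elementary system} of size $L\ge1$ is a set of equations of the forms
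\[
z_i=1,\qquad z_i+z_j=z_k,\qquad z_iz_j=z_k\qquad(0\le i,j,k<L).
\]

\begin{lem}\label{lem:normal}
From an existential sentence $\psi$ one can compute an elementary system that, for every domain $D$, has a solution in positive elements of $D$ if and only if $\psi$ holds in $D$.
\end{lem}

\begin{proof}
Replace each quantified variable by the difference of two positive variables. By trichotomy, the quantifier-free part can be written using only $\wedge$, $\vee$ and atoms $P=0$ and $P>0$. Replace each atom $P>0$ by $P-w=0$ for a fresh positive variable $w$. Products and sums of squares then reduce the formula to one equation. Write this equation as $P_1\cdot1=P_2$, where $P_1$ and $P_2$ are built from $1$ and the variables by addition and multiplication. All subexpressions have positive values, and naming them by new variables gives the system.
\end{proof}

From now on we number the pairs $(\varphi,W)$ effectively and write $(\varphi_n,W_n)$ for the pair with number $n$.

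\begin{lem}\label{lem:dense}
From $n$ one can compute a specification that has a solution over $D$ if and only if $D$ is dense and some sentence of $W_n$ holds in $D$. Its unknowns do not depend on $n$.
\end{lem}

\begin{proof}
Let $\mathcal E_n$ be the set of elementary systems that Lemma~\ref{lem:normal} produces from the sentences $\psi\wedge\exists z\,(0<z\wedge z<1)$ with $\psi\in W_n$. We have to express that some member of $\mathcal E_n$ has a positive solution in $D$.

A system of size $L$ is described by six bit polynomials:
\begin{gather*}
E=\sum_{i<L}x^i,\qquad X=x^L,\qquad Y=x^{L^2},\\
I=\sum_{z_i=1}x^i,\qquad
A=\sum_{z_i+z_j=z_k}x^{i+Lj+L^2k},\qquad
M=\sum_{z_iz_j=z_k}x^{i+Lj+L^2k}.
\end{gather*}
The last three sums run over the equations of the indicated form in the system. The \emph{code} of the system is the tuple of the values of these six polynomials at $2$. The set of all $(n,\vec a)$ such that $\vec a$ is the code of a member of $\mathcal E_n$ is r.e. Let $P(n,\vec a,b_1,\dots,b_l)$ be a polynomial for this set given by the DPRM theorem.

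The specification has unary unknowns $E,X,Y,I,A,M,B_1,\dots,B_l$. It requires each of them to be a bit polynomial, and it contains the equation
\begin{equation}\label{eq:code}
P\bigl(n,E(2),X(2),Y(2),I(2),A(2),M(2),B_1(2),\dots,B_l(2)\bigr)=0 ,
\end{equation}
with $n$ written as a sum of ones. A bit polynomial is determined by its value at $2$. So this part can be satisfied by a choice of $B_1,\dots,B_l$ exactly when $E,X,Y,I,A,M$ describe a member of $\mathcal E_n$. Let $L$ be the size of that member.

Write $\langle F_1,F_2,F_3\rangle$ for $F_1\cdot(F_2\circ X)\cdot(F_3\circ Y)$. Suppose that $F_1,F_2,F_3$ have degree less than $L$ and that $i,j,k<L$. By uniqueness of base $L$ expansions, the coefficient of $x^{i+Lj+L^2k}$ in $\langle F_1,F_2,F_3\rangle$ is the product of the $i$-th coefficient of $F_1$, the $j$-th of $F_2$ and the $k$-th of $F_3$. We add a unary unknown $G=\sum_i g_ix^i$ and the constraints
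\begin{equation}\label{eq:solve}
\begin{gathered}
E\odot G=G,\qquad I\odot G=I,\\
A\odot\bigl(\langle G,E,E\rangle+\langle E,G,E\rangle-\langle E,E,G\rangle\bigr)=0,\qquad
M\odot\bigl(\langle G,G,E\rangle-\langle E,E,G\rangle\bigr)=0 .
\end{gathered}
\end{equation}
The first says that $G$ has degree less than $L$. The others then say that $(g_0,\dots,g_{L-1})$ solves the elementary system.

To express positivity we add unary unknowns $H=\sum_i h_ix^i$ and $R$, a nullary unknown $c$, and the constraints
\begin{equation}\label{eq:positive}
c\ge0,\qquad R=cG-2E-H\odot H,\qquad (R\odot R)(1)\le1 .
\end{equation}
They imply $|cg_i-2-h_i^2|\le1$ for $i<L$. Hence $cg_i\ge1$ and $g_i>0$. So every solution of the specification yields a positive solution of a member of $\mathcal E_n$.

Conversely, let $g_0,\dots,g_{L-1}$ be a positive solution in $D$ of a member of $\mathcal E_n$. Then $D$ is dense, and \eqref{eq:code} and \eqref{eq:solve} can be satisfied. Choose $c\in\NN$ with $cg_i\ge2$ for all $i<L$. By density there are $h_i\in D$ with $|cg_i-2-h_i^2|\le1/L$. With $H=\sum_{i<L}h_ix^i$ we get $(R\odot R)(1)\le1/L$, so \eqref{eq:positive} holds as well.

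The number $n$ occurs only as the numeral in \eqref{eq:code}, so the unknowns are the same for all $n$.
\end{proof}

\begin{lem}\label{lem:discrete}
From $n$ one can compute a specification that has a solution over $D$ if and only if $D=\ZZ$ and $\varphi_n$ is true. Its only unknown is nullary.
\end{lem}

\begin{proof}
There is an r.e.\ set $K\subseteq\NN^2$ such that $\varphi_n$ is true if and only if $(n,c)\notin K$ for some $c\in\NN$. Let $P(n,c,b_1,\dots,b_l)$ be a polynomial for $K$ given by the DPRM theorem. With $c$ as the unknown, take
\[
(x-1)(x-2)\ge0,\qquad c\ge0,\qquad P(n,c,x_1-1,\dots,x_l-1)^2\ge1 .
\]
The first inequality holds on $D_1$ if and only if $D=\ZZ$. In that case the other two say that $c\in\NN$ and $(n,c)\notin K$.
\end{proof}

We can now combine the two specifications and obtain the classification.

\begin{thm}\label{thm:main}
There is a finite signature with arities at most two for which the following holds. From a $\Sigma^0_2$ sentence $\varphi$ and an r.e.\ set $W$ of existential sentences one can compute a terminating one-rule TRS $\cR$ over this signature such that
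\begin{enumerate}
\item $\cR$ is polynomially terminating over $\NN$ if and only if $\varphi$ is true, and
\item for every dense domain $D$, the TRS $\cR$ is polynomially terminating over $D$ if and only if some sentence of $W$ holds in $D$.
\end{enumerate}
Conversely, from any TRS $\cR$ one can compute $\varphi$ and $W$ for which (1) and (2) hold.
\end{thm}

\begin{proof}
Let $\cS_1$ and $\cS_2$ be the specifications of Lemmata~\ref{lem:dense} and~\ref{lem:discrete}, with disjoint unknowns, and let $s$ be a fresh nullary unknown. Let $\cS$ consist of
\[
s^2=s,\qquad s\,e\ge0\ \text{ for each $e\ge0$ in $\cS_1$},\qquad (1-s)\,e\ge0\ \text{ for each $e\ge0$ in $\cS_2$}.
\]
The first constraint means $s\in\{0,1\}$. So $\cS$ has a solution over $D$ if and only if $\cS_1$ or $\cS_2$ has one. Its unknowns do not depend on $\varphi$ and $W$. Apply Theorem~\ref{thm:rule} and take $\cR=\{\rho_\cS\}$. The converse is Lemma~\ref{lem:upper}.
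\end{proof}

\begin{rem}\label{rem:quadratic}
If $W$ is a given finite set, quadratic interpretations suffice, at the price of a signature that depends on $W$. Apply Lemma~\ref{lem:normal} to the sentence $\bigvee W\wedge\exists z\,(0<z\wedge z<1)$. As $\cS_1$ take the resulting system, with the $z_i$ as nullary unknowns, together with $c\ge0$ and $cz_i\ge1$ for all $i$. Then all unknowns of $\cS$ are nullary. By Lemmata~\ref{lem:sound} and~\ref{lem:complete}, the rule has a compatible interpretation of degree two over every domain over which it has any. Degree one is not enough, because a linear interpretation over $\NN$ is also valid over $\QQ$ \cite[Section~7]{NM14}.
\end{rem}

\section{Comparing the Domains}\label{sec:compare}

\subsection{The Integers vs.\ the Rationals and Reals}

The three classical variants are subject to two restrictions: their upper complexity bounds, and the inclusion $\PT(\QQ)\subseteq\PT(\RR)$. Apart from these they are independent.

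\begin{thm}\label{thm:triple}
For sets $A,B,C\subseteq\NN$ the following are equivalent.
\begin{enumerate}
\item There is a computable sequence of TRSs $(\mathcal T_n)_{n\in\NN}$ such that, for all $n$,
\[
\mathcal T_n\in\PT(\ZZ)\iff n\in A,\qquad
\mathcal T_n\in\PT(\QQ)\iff n\in B,\qquad
\mathcal T_n\in\PT(\RR)\iff n\in C .
\]
\item There is such a sequence of terminating one-rule TRSs.
\item The set $A$ is $\Sigma^0_2$, the sets $B$ and $C$ are r.e., and $B\subseteq C$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (2) implies (1). The existential sentences true in $\QQ$ form an r.e.\ set, those true in $\RR$ form a decidable set, and the first set is contained in the second. So (1) implies (3) by Lemma~\ref{lem:upper}.

Assume (3). For each $n$, let $\varphi$ state that $n\in A$. Enumerate $W$ by listing $\exists z\,(z=0)$ when $n$ appears in $B$, and $\exists z\,(z^2=2)$ when $n$ appears in $C$. Some sentence of $W$ holds in $\QQ$ if and only if $n\in B$. Some sentence holds in $\RR$ if and only if $n\in B\cup C=C$. Theorem~\ref{thm:main} gives (2).
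\end{proof}

\begin{cor}\label{cor:complexity}
Polynomial termination over $\NN$ is $\Sigma^0_2$-complete. The three regions of Table~\ref{tab:regions} inside $\PT(\ZZ)$ are $\Sigma^0_2$-complete, and the other three are $\Pi^0_2$-complete. All lower bounds hold for terminating one-rule TRSs.
\end{cor}

\begin{proof}
Each region is the intersection of $\PT(\ZZ)$ or its complement with a Boolean combination of the r.e.\ sets $\PT(\QQ)$ and $\PT(\RR)$. This gives the upper bounds. For the lower bounds, apply Theorem~\ref{thm:triple} with a $\Sigma^0_2$-complete set $A$ and with $(B,C)$ equal to $(\NN,\NN)$, $(\varnothing,\NN)$ or $(\varnothing,\varnothing)$.
\end{proof}

In particular $\PT(\ZZ)$ is not Turing reducible to the r.e.\ set $\PT(\RR)$. By Remark~\ref{rem:quadratic}, the existence of a compatible quadratic interpretation over $\NN$ is $\Sigma^0_2$-complete as well.

\subsection{One Dense Domain vs.\ Another}

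\begin{thm}\label{thm:compare}
Let $D$ and $D'$ be dense domains.
\begin{enumerate}
\item Neither of $\PT(\ZZ)$ and $\PT(D)$ contains the other.
\item $\PT(D)\subseteq\PT(D')$ if and only if every existential sentence true in $D$ is true in $D'$.
\item If $D$ consists of algebraic numbers, then $\PT(D)\subseteq\PT(D')$ if and only if $D\subseteq D'$.
\end{enumerate}
Every failure of inclusion is witnessed by a single rule with a quadratic interpretation.
\end{thm}

\begin{proof}
For (1), apply Theorem~\ref{thm:main} with $\varphi$ true and $W$ empty, and then with $\varphi$ false and $W=\{\exists z\,(z=0)\}$.

In (2), the condition is sufficient by Lemma~\ref{lem:upper}. If $\psi$ holds in $D$ but not in $D'$, then $W=\{\psi\}$ gives a rule in $\PT(D)\setminus\PT(D')$.

For (3), note that existential sentences pass from a domain to any larger one. Conversely, let $\alpha$ be a real algebraic number. Let $\psi_\alpha$ say that its minimal polynomial has a root in a fixed rational interval that isolates $\alpha$. A domain satisfies $\psi_\alpha$ if and only if it contains $\alpha$, so (3) follows from (2).

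All sets $W$ used here are finite, so Remark~\ref{rem:quadratic} applies.
\end{proof}

\begin{exa}
The rings $\ZZ[1/p:p\in P]$, for non-empty sets $P$ of primes, give continuum many different classes inside $\PT(\QQ)$. No proper subfield of the real algebraic numbers has the power of $\RR$. With an infinite $W$ we obtain, for instance, one rule that is polynomially terminating over exactly those domains that contain an irrational algebraic number.
\end{exa}

\begin{exa}
Item (3) does not extend to transcendental numbers. Let $\tau\in(0,1)$ be transcendental. Then $\PT(\QQ(\tau))=\PT(\QQ)$. Indeed, a rational function over $\QQ$ is either zero or of constant sign near $\tau$. So in the witnesses of an existential sentence we may replace $\tau$ by a nearby rational number.

On the other hand, $K=\QQ(\tau,\sqrt{3-\tau^2})$ contains no irrational algebraic number, because $x^2+y^2-3$ is absolutely irreducible. The equation $x^2+y^2=3$ is solvable in $K$ but not in $\QQ$. Hence $\PT(K)$ is strictly larger than $\PT(\QQ)$.
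\end{exa}

\section{Incremental Polynomial Termination}\label{sec:inc}

An \emph{incremental} proof over $D$ removes the rules of a TRS in finitely many rounds \cite[Section~6]{NM14}. Each round has its own polynomial interpretation over $D$ and removes a non-empty set of rules with which that interpretation is compatible. In every round but the last, the polynomials must also be weakly increasing on $D_0$, and $[\ell]\ge[r]$ must hold on $D_0$ for all rules still present.

The systems $\cR_1$ and $\cR_2$ of~\cite{NM14} have incremental proofs over $\QQ$, so separate examples were needed there. Our rules need no replacement.

\begin{thm}\label{thm:inc}
Theorem~\ref{thm:main} and the results of Section~\ref{sec:compare} hold for incremental polynomial termination, with the same one-rule witnesses.
\end{thm}

\begin{proof}
An incremental proof for a single rule has one round, so it is a direct proof. It remains to check Lemma~\ref{lem:upper}. There are finitely many ways to distribute the rules of a TRS over rounds. Fix one of them and a degree bound. The additional requirements are
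\[
f_D(x_1,\dots,x_i+z,\dots,x_n)-f_D(x_1,\dots,x_n)\ge0
\qquad\text{and}\qquad [\ell]-[r]\ge0 ,
\]
for all values of the variables in $D_0$. These have the form treated in the proof of Lemma~\ref{lem:upper}, which therefore applies with $\vec c$ listing the parameters of all rounds.
\end{proof}

Thus each separating rule has a direct proof on one side and not even an incremental proof on the other. Combining the two directions of the classification gives one more consequence.

\begin{cor}
From a TRS $\cR$ one can compute a single rule that is polynomially terminating over exactly the domains over which $\cR$ has an incremental proof. \qed
\end{cor}

\section{Concluding Remarks}\label{sec:concl}

We have characterized the ways in which polynomial termination of a finite TRS can depend on a subring of the reals, and shown that single rules realize all of them. The number of rules is obviously optimal. We close by observing that the bound on the arities is optimal too. The reason is that a univariate polynomial has constant sign for large arguments; see~\cite{CM01} for a study of polynomial orders on unary symbols.

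\begin{lem}
For TRSs with arities at most one, polynomial termination over $\NN$ is r.e. If all symbols are unary, it implies polynomial termination over every domain.
\end{lem}

\begin{proof}
Over $\NN$, a unary symbol is monotone if and only if $f_\ZZ(x+1)\ge f_\ZZ(x)+1$ for all $x\in\NN$. So with arities at most one, each requirement on a given interpretation says that a univariate integer polynomial is non-negative on $\NN$. This is decidable, which proves the first claim.

Now let all symbols be unary, and fix a compatible interpretation over $\NN$. Monotonicity gives $f_\ZZ(x)\ge x$ on $\NN$. So $f_\ZZ$ is either linear with slope at least $1$, or of higher degree with a positive leading coefficient. Hence there is $N\in\NN$ such that, for all real $x\ge N$, all symbols $f$ and all rules $\ell\to r$,
\[
f_\ZZ(x)\ge x,\qquad f_\ZZ'(x)\ge1,\qquad [\ell](x)\ge[r](x)+1 .
\]
The polynomials $f_\ZZ(x+N)-N$ with $\delta=1$ form a compatible interpretation over every domain.
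\end{proof}

Some questions remain. Our rules repeat variables on the left, and we do not know whether Theorem~\ref{thm:main} can be achieved with left-linear rules. We have also not treated the arbitrary carriers of~\cite{L06}, or the weakly monotone interpretations used with dependency pairs.

\end{document}
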